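\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{computation}[theorem]{Computation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nh}{\widehat{N}}

\begin{document}

\title[Completeness of the cusped hyperbolic census]
{Completeness of the cusped hyperbolic census via fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton proved that the SnapPea census contains every cusped finite-volume
hyperbolic 3-manifold built from at most eight ideal tetrahedra, and
extended this to nine. His proof combines a machine search with a
topological argument showing that the search loses nothing. We replace the
topological argument with a simpler one. By minimising over all simple
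polyhedra in 3-manifolds with the right fundamental group, we reduce the
analysis of each simplifying move to van Kampen's theorem and one fact about
actions on trees. There is no crushing, and non-orientable manifolds need no
separate treatment. We do not replace or repeat the machine search: its
published output is an explicit input to the proof.
\end{abstract}

\maketitle

\section{Introduction}

The SnapPea census of cusped hyperbolic 3-manifolds was assembled by
Hildebrand and Weeks \cite{HW}, by Callahan, Hildebrand and Weeks \cite{CHW},
and by Thistlethwaite \cite{Thi}. A manifold entered these tables when a
numerical search found a geometric triangulation of it with at most eight
tetrahedra. This procedure could overlook a manifold whose small
triangulations are all non-geometric. Burton \cite{Bur} showed that nothing
was overlooked, and produced an extended table of $75\,956$ manifolds.

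\begin{theorem}[Burton] \label{t-main}
Let $\tri$ be an ideal 3-manifold triangulation with $n$ tetrahedra,
possibly non-orientable and possibly with internal vertices. Suppose that
$\tri$ represents a cusped finite-volume hyperbolic manifold $M$. If
$n\leq 8$ then $M$ appears in the Callahan-Hildebrand-Thistlethwaite-Weeks
tables, and if $n\leq 9$ then $M$ appears in Burton's extended table.
Conversely, every entry of these tables is a cusped finite-volume hyperbolic
manifold.
\end{theorem}

The proof in \cite{Bur} has two parts. One is a machine search, which lists
triangulations and records a combinatorial or topological feature of each.
The other is a proof that the search may safely ignore the triangulations
that it does not list or does not keep. The core of this second part is the
following result.

\begin{theorem} \label{t-min}
Let $\tri$ be a minimal ideal triangulation of a cusped finite-volume
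hyperbolic 3-manifold. Then:
\begin{enumerate}
\item every vertex of $\tri$ is ideal;
\item no normal surface in $\tri$ is a sphere or a projective plane;
\item every normal torus or Klein bottle other than a vertex link is
two-sided, and bounds a solid torus or solid Klein bottle;
\item no edge has degree $1$ or $2$, and no edge of degree $3$ lies in three
distinct tetrahedra.
\end{enumerate}
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{t-min}, and of the
soundness of the remaining non-hyperbolicity tests. It uses none of the
lemmas of \cite{Bur}.

\emph{The simplification stops at the machine search.} We state the output
of Burton's run as Computation~\ref{c-run}, and we have neither shortened
nor rerun it. Our proof of Theorem~\ref{t-main} is therefore
computer-assisted, and depends on that run exactly as the original does.
Theorem~\ref{t-min} involves no computation.

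Burton proves Theorem~\ref{t-min} by crushing an outermost boundary-parallel
normal surface, following Jaco and Rubinstein \cite{JR}. Crushing can change
a manifold, so he follows its topology through a sequence of flattening
moves, with cases for discs, annuli, M\"obius bands and projective planes.
Jaco, Rubinstein, Spreer and Tillmann \cite{JRST} also rely on crushing, in
the orientable setting. Li's ten-tetrahedron census \cite{Li} quotes Burton's
results unchanged. Ge \cite{Ge} has recently announced that every cusped
hyperbolic 3-manifold has a geometric triangulation. That statement does not
assert minimality, and so does not remove the need for
Theorem~\ref{t-min}.

The closest work to ours is Matveev's theory of spines \cite{Mat}, and its
application to normal spheres by Fominykh and Martelli \cite{FM}. From
Matveev we take almost simple polyhedra, the plan of removing one-dimensional
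parts and non-disc faces \cite[Theorem~2.2.4]{Mat}, the construction of a
spine after cutting along a normal surface, and the local moves at short
faces. His argument preserves the manifold at each step, by analysing
embedded discs and annuli.

We preserve only the fundamental group. Whenever we cut something, a single
lemma (Lemma~\ref{l-side}) provides a side that carries the whole group, and
we discard the other side without identifying it. The manifold is recovered
once, at the end, by Waldhausen's theorem. Counting cells over all complexes
with a given group is an older idea, found for instance in Delzant's work
\cite{Del}.

Section~\ref{s-prelim} collects classical results, and Section~\ref{s-min}
proves Theorem~\ref{t-min}. Section~\ref{s-nonhyp} treats the
non-hyperbolicity tests, and Section~\ref{s-census} deduces
Theorem~\ref{t-main}.

\section{Preliminaries} \label{s-prelim}

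We work in the piecewise linear category. Manifolds are connected, and need
not be orientable. Throughout, $M$ is a cusped finite-volume hyperbolic
3-manifold, $\Mb$ is the compact manifold with interior $M$, and
$\Gamma=\pi_1(M)$.

\subsection{Triangulations and normal surfaces}

A \emph{triangulation} $\tri$ is a connected space made from finitely many
tetrahedra by gluing all faces in pairs, so that no edge is glued to itself
in reverse. A vertex is \emph{internal} if its link is a sphere, and
\emph{ideal} otherwise. Removing small open neighbourhoods of all vertices
leaves a compact 3-manifold $N$. Removing only those of the ideal vertices
leaves a compact 3-manifold $\Nh$, and $\pi_1(\Nh)=\pi_1(N)$. We call $\tri$
an \emph{ideal triangulation of $M$} if $\Nh\cong\Mb$, and \emph{minimal} if
it has the fewest tetrahedra among these.

A \emph{normal surface} is a closed embedded surface that meets each
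tetrahedron in normal triangles and quadrilaterals. We place it in the
interior of $N$. A connected normal surface with no quadrilaterals is a
vertex link. We use Kneser's normalisation argument \cite{Kne} in the
following relative form; see \cite[\S\S3.1--3.2]{JR}. The argument is local,
and does not involve orientations.

\begin{fact} \label{f-kneser}
Let $S$ be a normal surface in $\tri$, possibly empty. If some sphere in
$\Nh\setminus S$ bounds no ball in $\Nh\setminus S$, then some normal sphere
has the same property.
\end{fact}

\subsection{Spines}

Let $K_4$ be the complete graph on four nodes. A compact polyhedron is
\emph{almost simple} if the link of every point embeds in $K_4$. Its
\emph{true vertices} are the points with link $K_4$. A subpolyhedron is again
almost simple. It has no new true vertices, and it loses each true vertex of
which it does not contain a full neighbourhood.

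The polyhedron is \emph{simple} if every link is a circle, a theta graph or
$K_4$. Points of the last two kinds then form the \emph{singular set}, and
the components of its complement are the \emph{faces}. A simple polyhedron is
\emph{special} if its singular set is connected and contains a true vertex,
and all faces are open discs.

\begin{fact}[{\cite[\S1.1]{Mat}}] \label{f-dual}
The dual 2-complex of a triangulation $\tri$ is a special polyhedron, onto
which $N$ deformation retracts. It has one true vertex for each tetrahedron
and one face for each edge. Every special polyhedron that embeds in a
3-manifold arises in this way.
\end{fact}

\subsection{Hyperbolic manifolds}

We use the following standard properties; see \cite{Bon}. The manifold $\Mb$
is irreducible and aspherical, and its boundary consists of incompressible
tori and Klein bottles. When orientable, it has no essential disc, annulus or
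torus. The group $\Gamma$ is torsion-free, is not virtually abelian, and has
no normal infinite cyclic subgroup. It contains $\Z^2$, and any subgroup that
is virtually $\Z^2$ is conjugate into a boundary subgroup.

In particular, $\Gamma$ is not the group of a compact surface. Also, $M$
contains no projective plane, since one would lift to the universal cover
$\mathbb{R}^3$.

We quote two further classical theorems. In the first, \emph{essential} means
two-sided, properly embedded, $\pi_1$-injective, not a sphere and not
boundary-parallel.

\begin{fact}[{\cite[Proposition~2.3.1]{CS}}] \label{f-tree}
Let $W$ be a compact orientable irreducible 3-manifold. If $\pi_1(W)$ acts on
a tree without inversions and with no fixed vertex, then $W$ contains a
connected essential surface whose fundamental group fixes an edge.
\end{fact}

\begin{fact}[Waldhausen \cite{Wal}, Heil \cite{Hei}] \label{f-wald}
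Let $W$ and $W'$ be compact $P^2$-irreducible 3-manifolds with non-empty
incompressible boundary, neither an $I$-bundle over a closed surface. If some
isomorphism $\pi_1(W)\to\pi_1(W')$ carries each boundary subgroup into a
conjugate of a boundary subgroup, then $W\cong W'$.
\end{fact}

The first of these gives our main tool.

\begin{lemma} \label{l-side}
Let $X$ be a compact connected polyhedron with $\pi_1(X)\cong\Gamma$. Let
$Z\subset X$ be a connected subpolyhedron with a bicollar $Z\times[-1,1]$,
and suppose that $\pi_1(Z)$ has virtually abelian image in $\pi_1(X)$. Then
$Z$ separates $X$, and one side $X_1$ has $\pi_1(X_1)\to\pi_1(X)$ surjective.
If $Z$ is $\pi_1$-injective then this map is an isomorphism.
\end{lemma}

\begin{proof}
The lifts of $Z$ to the universal cover of $X$ are dual to a tree, on which
$\Gamma$ acts without inversions. The edge stabilisers are virtually abelian.
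The vertex stabilisers are the conjugates of the images of the groups of the
components of $X\setminus Z$.

The orientation-preserving subgroup of $\Gamma$ fixes a vertex. Otherwise
Fact~\ref{f-tree} would give an essential disc, annulus or torus in $\Mb$ or
its orientable double cover. Hence $\Gamma$ has a finite orbit, and so it too
fixes a vertex. Thus the group of some component of $X\setminus Z$ surjects
onto $\pi_1(X)$.

If $Z$ did not separate, then counting intersections with $Z$ would give a
non-zero homomorphism $\pi_1(X)\to\Z$ vanishing on this component, which is
impossible. Finally, if $Z$ is $\pi_1$-injective then $\pi_1(X)$ is an
amalgamated product of the groups of the two sides, and these inject.
\end{proof}

The second lets us recognise $\Mb$ from its group.

\begin{lemma} \label{l-rigid}
A compact irreducible 3-manifold $W$ with $\pi_1(W)\cong\Gamma$ is
homeomorphic to $\Mb$.
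\end{lemma}

\begin{proof}
Since $\Gamma$ is torsion-free, $W$ has no two-sided projective plane. Being
$P^2$-irreducible with infinite group, $W$ is aspherical \cite{Hem}, and so
is homotopy equivalent to $\Mb$. Therefore $H_3(W;\Z_2)=0$ and $\chi(W)=0$.
It follows that $\bdry W$ is non-empty and $\chi(\bdry W)=0$.

No boundary component is a sphere or projective plane, so all are tori or
Klein bottles. None is compressible, for then $W$ would be a solid torus or
solid Klein bottle. Each boundary subgroup is thus virtually $\Z^2$, and so
is carried into a conjugate of a boundary subgroup of $\Mb$. Since $\Gamma$
is not a surface group, Fact~\ref{f-wald} applies.
\end{proof}

\section{Minimal triangulations of cusped hyperbolic manifolds} \label{s-min}

\begin{defn}
A \emph{model} is a connected almost simple polyhedron that embeds in some
3-manifold and has fundamental group isomorphic to $\Gamma$. We write
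$\kappa$ for the least number of true vertices in any model.
\end{defn}

The dual of any ideal triangulation of $M$ is a model. We first show that
$\kappa$ is attained by the dual of some triangulation. Each part of
Theorem~\ref{t-min} will then follow by building a model with fewer than
$\kappa$ true vertices.

\begin{lemma} \label{l-circle}
Let $\ell$ be a circle in a model $P$, with a bicollar $\ell\times[-1,1]$.
Form $P'$ by removing $\ell\times(-1,1)$ and, if $\ell$ is null-homotopic in
$P$, attaching a disc to each of $\ell\times\{\pm1\}$. Then some component of
$P'$ is a model.
\end{lemma}

\begin{proof}
If $\ell$ is not null-homotopic then it is $\pi_1$-injective, because
$\Gamma$ is torsion-free. Apply Lemma~\ref{l-side} with $Z=\ell$.

If $\ell$ is null-homotopic, join the centres of the two new discs by an arc.
The resulting space is homotopy equivalent to $P$ with a disc attached along
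$\ell$, and so has group $\Gamma$. Lemma~\ref{l-side}, applied to the midpoint
of the arc, gives a component of $P'$ with group $\Gamma$.

It remains to embed $P'$ in this second case. Since $\ell$ is null-homotopic,
it preserves orientation in the ambient 3-manifold. A regular neighbourhood
of $P$ is therefore a product over the annulus $\ell\times[-1,1]$. Cutting it
there and attaching two 2-handles gives a 3-manifold containing $P'$.
\end{proof}

\begin{lemma} \label{l-special}
Some model with $\kappa$ true vertices is special.
\end{lemma}

\begin{proof}
Triangulate a model with $\kappa$ true vertices, and let $P$ be a smallest
subcomplex that is still a model. No edge of $P$ lies in exactly one
triangle, since we could collapse that triangle. No edge lies in no triangle,
by Lemma~\ref{l-side} applied to its midpoint. Every link in $P$ is therefore
a non-empty subgraph of $K_4$ with no leaves or isolated points. Such a graph
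is a circle, a theta graph or $K_4$, so $P$ is simple.

Let $U$ be a regular neighbourhood of the singular set of $P$. Its frontier
consists of bicollared circles, which cut $P$ into the components of $U$ and
some compact surfaces. Apply Lemma~\ref{l-circle} to these circles in turn,
keeping one component each time. We end with a model $Q$ that consists of a
single piece, with discs attached to some of its frontier circles.

Since $\Gamma$ is neither a surface group nor cyclic, this piece is not a
surface, and is not the neighbourhood of a singular circle without true
vertices. It is therefore the neighbourhood of a connected singular graph $K$
that contains a true vertex. Moreover, $Q$ has at most $\kappa$ true
vertices, and hence exactly $\kappa$.

Suppose that some frontier circle received no disc. The annulus between this
circle and $K$ is attached along a closed edge path of $K$. Collapsing the
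annulus onto $K$ destroys the true vertices on that path, contrary to the
definition of $\kappa$. So every frontier circle received a disc, and $Q$ is
special.
\end{proof}

\begin{lemma} \label{l-normal}
Let $\tri$ be a triangulation with $n$ tetrahedra, and let $S$ be a two-sided
normal surface containing a quadrilateral. If some component of $N$ cut along
$S$ has group $\Gamma$, then $\kappa<n$.
\end{lemma}

\begin{proof}
The surface $S$ cuts each hexagonal face of each truncated tetrahedron into
rectangles and one hexagon. In each of these regions, join the midpoints of
those sides that lie on edges of $\tri$, using an arc in a rectangle and a
tripod in a hexagon.

Regard $\bdry N$ as made of normal triangles. Then $S$ cuts the truncated
tetrahedra into balls of three kinds, and the arcs and tripods form a graph
on the boundary of each:
\begin{itemize}
\item a ball between two parallel normal discs, where the graph is a circle;
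\item a ball between a quadrilateral and two triangles, where it is a theta
graph;
\item a ball between four triangles, where it is $K_4$.
\end{itemize}
Cone off the graph inside each ball. The cones fit together into a simple
polyhedron, since around each segment of an edge of $\tri$ they form a disc.
Each ball deformation retracts onto its cone, compatibly with the gluings.
So the given component deformation retracts onto a model.

The true vertices of this model come from balls of the third kind. There is
one such ball in each tetrahedron without quadrilaterals and none elsewhere,
so there are fewer than $n$.
\end{proof}

\begin{theorem} \label{t-kappa}
Every minimal ideal triangulation of $M$ has exactly $\kappa$ tetrahedra, no
internal vertices, and no normal spheres.
\end{theorem}

\begin{proof}
Let $\tri$ be any triangulation with $\kappa$ tetrahedra and
$\pi_1(N)\cong\Gamma$. One exists by Lemma~\ref{l-special} and
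Fact~\ref{f-dual}.

No normal sphere in $\tri$ contains a quadrilateral. Indeed, one side of such
a sphere would have group $\Gamma$ by Lemma~\ref{l-side}, and
Lemma~\ref{l-normal} would give $\kappa<\kappa$. So every normal sphere links
an internal vertex, and bounds a ball in $\Nh$. By Fact~\ref{f-kneser} the
manifold $\Nh$ is irreducible, and by Lemma~\ref{l-rigid} it is $\Mb$.

Thus $\tri$ is an ideal triangulation of $M$. No ideal triangulation of $M$
is smaller, because its dual is a model. Hence the triangulations under
consideration are exactly the minimal ideal triangulations of $M$.

Suppose that $\tri$ has an internal vertex. Since it also has an ideal
vertex, some edge $e$ joins an internal vertex $u$ to an ideal one. Let $P$
be the dual polyhedron and $F$ the face dual to $e$. Attaching the 3-cell
dual to $u$ does not change $\pi_1(P)$. As $e$ has just one end at $u$, we can
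collapse this cell through $F$, leaving $P\setminus F$. This is a model that
has lost the true vertices on the boundary of $F$, a contradiction. So there
are no internal vertices, and hence no normal spheres at all.
\end{proof}

Since $M$ contains no projective plane, this proves parts (1) and (2) of
Theorem~\ref{t-min}. For the other parts, let $\tri$ be a minimal ideal
triangulation of $M$, so that $N=\Nh\cong\Mb$.

\begin{proof}[Proof of Theorem~\ref{t-min}(3)]
Let $S$ be a normal torus or Klein bottle with a quadrilateral, and suppose
first that $S$ is two-sided. It is not $\pi_1$-injective, since otherwise
Lemmas~\ref{l-side} and~\ref{l-normal} would give $\kappa<\kappa$. The loop
theorem therefore provides a compression disc.

We now argue as in the proof of \cite[Theorem~3.7]{Bur}. Because $M$ has no
projective planes, compressing $S$ gives a sphere $\Sigma$, which we push off
$S$. This sphere bounds a ball $B$. If $B$ contained $S$ then $\Sigma$ would
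bound no ball in $N\setminus S$, since its other side contains $\bdry N$.
Fact~\ref{f-kneser} would then give a normal sphere, contrary to part~(2). So
$B$ misses $S$, and $S$ bounds the union of a ball and a 1-handle. This is a
solid torus or solid Klein bottle.

If $S$ is one-sided, then the frontier of its regular neighbourhood is a
two-sided normal torus or Klein bottle with a quadrilateral. One side of this
frontier has the non-cyclic group $\pi_1(S)$, and the other contains
$\bdry N$. Neither is a solid torus or solid Klein bottle, which contradicts
the two-sided case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-min}(4)]
We first check that an edge of degree 2 lies in two distinct tetrahedra.
Suppose instead that it is formed from edges $e_1,e_2$ of one tetrahedron, so
that the two faces containing $e_1$ are glued to the two containing $e_2$.
If $e_1,e_2$ are adjacent, then their common face is glued either to itself
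or to two different faces, which is impossible. If they are opposite, then
$\tri$ has only one tetrahedron. But $\chi(N)=0$ forces $\tri$ to have as
many edges as tetrahedra, so its only edge has degree 6.

It now suffices to exclude an edge $e$ of degree $d\in\{1,2,3\}$ that lies in
$d$ distinct tetrahedra. In the dual polyhedron $P$, the closed face dual to
$e$ is an embedded $d$-gon. Let $B$ be a small regular neighbourhood of it in
$N$. Then $P\cap B$ is contractible and contains $d$ true vertices.

The graph $P\cap\bdry B$ is dual to the boundary of the bipyramid formed by
the $d$ tetrahedra around $e$, and so is the 1-skeleton of a $d$-gonal prism.
That is, we can write $B=D\times[-1,1]$, with $D$ a disc and
$p_1,\dots,p_d\in\bdry D$, so that
\[
P\cap\bdry B=\bigl(\bdry D\times\{\pm1\}\bigr)\cup
\bigl(\{p_1,\dots,p_d\}\times[-1,1]\bigr).
\]
Let $\tau\subset D$ be a point, arc or tripod, for $d=1,2,3$ respectively,
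meeting $\bdry D$ exactly in its ends $p_1,\dots,p_d$. Replace $P\cap B$ by
\[
\bigl(D\times\{\pm1\}\bigr)\cup\bigl(\tau\times[-1,1]\bigr).
\]
The new piece is also contractible, and meets the rest of $P$ in the same
graph, so the fundamental group is unchanged.

For $d=2,3$ the result is simple. For $d=1$ it is simple except along the free
edge $\{p_1\}\times[-1,1]$, where each link is an arc or a circle with an arc
attached at one end. In every case we have a model. It has $0$, $0$ or $2$
true vertices in $B$, in place of $1$, $2$ or $3$ respectively. This
contradicts Theorem~\ref{t-kappa}.
\end{proof}

\section{Certifying non-hyperbolicity} \label{s-nonhyp}

The search also discards some triangulations on purely topological grounds.
Lemma~\ref{l-side} handles the annulus and M\"obius band tests, with no need
to examine how these surfaces meet the boundary. For related uses of the
fundamental group to exclude hyperbolicity, see Milley \cite{Mil}.

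\begin{lemma} \label{l-nonhyp}
Suppose that $M$ is orientable. Then $\Mb$ is not Seifert fibred, contains no
properly embedded M\"obius band, and contains no properly embedded annulus
that cuts it into pieces with abelian fundamental groups.
\end{lemma}

\begin{proof}
A Seifert fibration of $\Mb$ would give a normal infinite cyclic subgroup of
$\Gamma$. A properly embedded annulus is two-sided, so by Lemma~\ref{l-side}
the group of one of its sides surjects onto $\Gamma$, and cannot be abelian.

A properly embedded M\"obius band $F$ is one-sided, so counting intersections
with $F$ gives a surjection $\Gamma\to\Z_2$. The frontier of a regular
neighbourhood of $F$ is an annulus. One side of it has cyclic group, and the
other misses $F$. Neither group surjects onto $\Gamma$, contrary to
Lemma~\ref{l-side}.
\end{proof}

\section{Processing the census} \label{s-census}

Call a triangulation a \emph{candidate} if it has at most nine tetrahedra,
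all its vertex links are tori or Klein bottles, and its edges satisfy
condition (4) of Theorem~\ref{t-min}. The following is the output of the
machine search in \cite[\S\S4--6]{Bur}. It reports what was found in each
member of a finite list, and its statement does not depend on
Theorem~\ref{t-min} or Lemma~\ref{l-nonhyp}. In accepting it we rely on the
software used there for enumeration, local moves, normal surfaces,
recognition of standard pieces, and interval arithmetic.

\begin{computation}[Burton] \label{c-run}
Up to relabelling there are $1\,574\,526$ candidates. Each candidate $\tri$
has at least one of the following features.
\begin{enumerate}
\item[(a)] Local moves turn $\tri$ into an ideal triangulation of the same
manifold with fewer tetrahedra.
\item[(b)] There is a normal surface in $\tri$ of positive Euler
characteristic, or a non-vertex-linking%
\footnote{Test~5.4 of \cite{Bur} does not print this qualifier. It is needed
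there, it appears in \cite[Theorem~3.7]{Bur}, and it is explicit in the
restatement of the test in \cite{Li}.}
normal torus or Klein bottle that is one-sided or bounds no solid torus or
solid Klein bottle.
\item[(c)] The manifold $N$, or its orientable double cover if $N$ is
non-orientable, is Seifert fibred, or contains a properly embedded M\"obius
band, or is cut by a properly embedded annulus into solid tori or copies of
$T^2\times I$.
\item[(d)] Local moves connect $\tri$ to an entry of the extended table. If
$\tri$ has at most eight tetrahedra, they also connect it to an entry of the
Callahan-Hildebrand-Thistlethwaite-Weeks tables.
\end{enumerate}
Moreover, local moves connect each entry of these tables to a triangulation
that the software of \cite{HIKMOT} verifies to be geometric, working in the
orientable double cover where necessary.
\end{computation}

Table~\ref{tab-run} shows how many candidates fall under each heading. The
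totals are summed from Table~3 of \cite{Bur} and the discussion following it.

\begin{table}[ht]
\caption{Outcomes of Burton's search} \label{tab-run}
\begin{tabular}{c|r|l}
Feature & Candidates & Excluded by \\
\hline
(a) & 1\,060\,702 & minimality \\
(b) & 231\,465 & Theorem~\ref{t-min}(2,3) \\
(c) & 906 & Lemma~\ref{l-nonhyp} \\
(d) & 281\,453 & (kept) \\
\hline
Total & 1\,574\,526 &
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Replace $\tri$ by a minimal ideal triangulation of $M$, which has at most $n$
tetrahedra. By parts (1) and (4) of Theorem~\ref{t-min} it is a candidate, so
Computation~\ref{c-run} applies.

Feature (a) is excluded by minimality, and feature (b) by parts (2) and (3)
of Theorem~\ref{t-min}. Feature (c) is excluded by Lemma~\ref{l-nonhyp},
applied to $M$ or its orientable double cover. Hence $\tri$ has feature (d),
and $M$ appears in the stated tables. The converse follows from the last
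sentence of Computation~\ref{c-run}.
\end{proof}

\end{document}
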